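\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}}
\def\cL{{\mathcal L}} \def\cM{{\mathcal M}} \def\cG{{\mathcal G}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}
\def\bEmb{\widetilde{\mathrm{Emb}}}
\def\bDiff{\widetilde{\mathrm{Diff}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A splitting theorem for knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E^m(N)$ be the set of isotopy classes of smooth embeddings $N\to S^m$.
For $m\ge2p+q+3$ A.~Skopenkov described the group $E^m(S^p\times S^q)$ up to an extension problem.
He conjectured that it is a direct sum of three groups, formed by framed knots, by links and by knots.
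We prove this conjecture, with an explicit isomorphism.
We then consider all codimensions at least three.
We show that the tori on which a certain invariant vanishes are the orbits of an action on the same direct sum.
For $m=2p+q+2$ this covers all tori.
We also determine, for all $m\ge p+q+3$, when $E^m(S^p\times S^q)$ is finite.
The main tool is a canonical normal vector field on a long torus.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Some general motivations}

The Knotting Problem asks for the set $E^m(N)$ of isotopy classes of embeddings of a manifold $N$ into $S^m$.
Everything in this paper is smooth.
In codimension at least three Haefliger reduced the problem for spheres and their disjoint unions to homotopy theory \cite{Ha66A,Ha66C}.
The next manifolds to consider are $T^{p,q}:=S^p\times S^q$; their embeddings are called {\it knotted tori}.

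For $m\ge2p+q+3$ knotted tori form an abelian group \cite{Sk15}.
It was computed for $2m\ge3q+2p+4$ in \cite{Sk02,Sk06}.
M.~Skopenkov included it in an exact sequence with groups of links and of framed knots, and found its rank \cite{Sk11}.
The strongest general integral result is \cite[Theorem 1.2]{Sk15}, which determines the group up to an extension problem.
Conjecture 1.3 of \cite{Sk15} predicts a direct sum decomposition.
The cases recorded there as known are $p=0$, $p\ge q$, $2m\ge3q+2p+4$, and two further triples $(m,p,q)$.
A natural attempt to prove the conjecture by the five lemma was ruled out in \cite{Sk24}.

Less is known for $p\le q$ and $p+q+3\le m\le2p+q+2$.
There is a piecewise linear classification for $2m\ge3q+2p+4$ \cite{Sk02}.
There are smooth classifications for $(m,p,q)=(6k,2k-1,2k)$ \cite{Sk08}, for $(7,2,2)$ \cite{CS11} and, modulo knots, for $(7,1,3)$ \cite{CS16}.
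They show that the natural constructions are in general incompatible with a group structure in this range.
Embeddings modulo immersions are studied rationally in \cite{FTW}.

We prove the conjecture in full (Theorem \ref{t:main}) and then pass to all codimensions at least three (Theorems \ref{t:orb} and \ref{t:fin}).
The main idea is to construct a left inverse of the restriction map $E^m(D^{p+1}\times S^q)\to E^m(T^{p,q})$.
We replace a torus by a {\it long} torus $S^p\times\R^q\to\R^{m-q}\times\R^q$.
Its complement in $S^{m-q}\times\R^q$ is homotopy equivalent to a meridian.
So the line $\infty\times\R^q$ selects a normal field along $*\times\R^q$.
Together with the $p$ directions tangent to $S^p$, this field gives a $(p+1)$-framed knot.

\subsection{Statements of main results}

Throughout the paper
$$m\ge p+q+3,\qquad q\ge2,\qquad l:=m-p-q-1\ge2,\qquad n:=m-q.$$
(For $q\le1$ all the sets in the three theorems below consist of one element.)
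Denote by $V_{s,t}$ the Stiefel manifold of $t$-frames in $\R^s$, and by $i:D^{p+1}\times S^q\to S^m$ the standard embedding.
The sets $E^m(S^{p+q})$, $E^m(S^q\sqcup S^{p+q})$ and $E^m(D^{p+1}\times S^q)$ are finitely generated abelian groups under connected sum.

\smallskip
{\bf Definition of $E_0$, $\lambda$, $K$ and $G$.}
Let $E_0\subset E^m(S^q\sqcup S^{p+q})$ be the subgroup of links with unknotted first component.
Let $\lambda:E_0\to\pi_q(S^l)$ be the class of the first component in the complement of the second.
Let $K=K^m_{q,p+q}\subset\ker\lambda$ consist of the links whose second component is also unknotted.
Regard a knot $S^{p+q}\to S^m$ as a split link.
Then $\ker\lambda=K\oplus E^m(S^{p+q})$ by \cite[Theorem 2.4]{Ha66C}.
Put
$$G:=E^m(D^{p+1}\times S^q)\oplus K\oplus E^m(S^{p+q})=E^m(D^{p+1}\times S^q)\oplus\ker\lambda.$$

{\bf Definition of $r$ and $\sigma$.}
Let $r:E^m(D^{p+1}\times S^q)\to E^m(T^{p,q})$ be the restriction.
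Represent an element of $E_0$ by a link whose first component is $i|_{0\times S^q}$ and whose second component $g$ misses $\im i$.
The map $\sigma:E_0\to E^m(T^{p,q})$ takes this element to the embedded connected sum of $i|_{T^{p,q}}$ and $g$ \cite[\S3]{Sk11}.
On the summand $E^m(S^{p+q})$ it ties a local knot in the standard torus.

\begin{Theorem}[proved in \S\ref{s:main}]\label{t:main}
For $m\ge2p+q+3$ the map
$$r\oplus\sigma:\ E^m(D^{p+1}\times S^q)\oplus K^m_{q,p+q}\oplus E^m(S^{p+q})\ \to\ E^m(S^p\times S^q)$$
is an isomorphism.
\end{Theorem}

This is \cite[Conjecture 1.3]{Sk15}, and the map is the one proposed in \cite[Remark 1.9.b]{Sk15}.

The constructions $r$ and $\sigma$ can be performed over opposite hemispheres of $S^q$.
This gives a map $\Psi:G\to E^m(T^{p,q})$ for all $m\ge p+q+3$ (see \S\ref{s:long}), which equals $r\oplus\sigma$ in the range of Theorem \ref{t:main}.
Put
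$$V:=V_{l+q,q}=SO_{l+q}/SO_l.$$
This space is $(l-1)$-connected, and $m\ge2p+q+3$ means that $l\ge p+2$.

\begin{Theorem}[proved in \S\ref{s:orb}]\label{t:orb}
Let $1\le p\le q$ and $m\ge p+q+3$.
There are a surjection $w:E^m(T^{p,q})\to\pi_p(V)$ and an action of $\pi_{p+1}(V)$ on the set $G$ such that $\Psi$ induces a bijection
$$G/\pi_{p+1}(V)\to w^{-1}(0).$$
The action is by group automorphisms if $m\ge2p+4$, i.e.\ except possibly when $p=q$ and $l=2$.
\end{Theorem}

The invariant and the action are constructed explicitly in \S\ref{s:orb}.

\begin{Theorem}[proved in \S\ref{s:fin}]\label{t:fin}
Let $1\le p\le q$ and $m\ge p+q+3$.
The set $E^m(S^p\times S^q)$ is finite if and only if the four groups
$$\pi_p(V),\qquad E^m(D^{p+1}\times S^q),\qquad K^m_{q,p+q},\qquad E^m(S^{p+q})$$
are finite.
\end{Theorem}

The group $\pi_p(V)$ is infinite exactly when either $p=l$ is even, or $4\,|\,p+1$ and $2l\le p+1$.
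The ranks of the other three groups are computed in \cite{Ha66A,CFS}.
So Theorem \ref{t:fin} is an effective criterion.
For $m\ge2p+q+3$ such a criterion is due to M.~Skopenkov \cite{Sk11}.

\subsection{Corollaries}

Let $q_\#:E^m(T^{p,q})\to E^m_\#(T^{p,q})$ be the quotient by local connected sum with knots.

\smallskip
{\bf Definition of $\tau$, $\mu$, $\epsilon$ and $\Lambda$.}
The homomorphism $\tau:\pi_q(V_{n,p+1})\to E^m(D^{p+1}\times S^q)$ takes the class of a map $b$ to the embedding $(x,y)\mapsto(b(y)x,y)\in D^n\times S^q\subset S^m$.
Let $\mu:S^l\to V_{n,p+1}$ be the inclusion of a fibre of the bundle $V_{n,p+1}\to V_{n,p}$.
Let $\epsilon:V_{n,p+1}\to S^{n-1}$ take a frame to its first vector.
Let $\Lambda\subset\pi_{n-1}(S^l)$ be the image of $\ker(\pi_p(SO_l)\to\pi_p(SO_{l+q}))$ under the $J$-homomorphism.

\begin{Corollary}\label{c:group}
Let $m\ge2p+q+3$.

(a) If $2m\ge3q+p+4$, then $q_\#r\tau:\pi_q(V_{m-q,p+1})\to E^m_\#(T^{p,q})$ is an isomorphism.

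(b) If $2m\ge3q+4$, then for large $s$
$$E^m_\#(T^{p,q})\cong\pi_q(V_{m-q,p+1})\oplus\pi_{p+2q+2-m}(V_{s+m-q-1,s}).$$
\end{Corollary}

\begin{Corollary}\label{c:low}
Let $1\le p\le q$ and $m\ge p+q+3$.

(a) If $m=2p+q+2$, then $E^m(T^{p,q})$ is the set of orbits of a single automorphism of $G$.
For $p$ even the square of this automorphism is the identity.

(b) If $2m\ge3q+p+4$, then the image of $q_\#r\tau$ is $q_\#w^{-1}(0)$.
Elements $b,b'\in\pi_q(V_{n,p+1})$ have the same image if and only if
$$b'-b=\mu_*(\phi\circ\epsilon_*b)\quad\text{for some }\phi\in\Lambda.$$

(c) If $q\le3p$, then $E^{2p+q+2}_\#(T^{p,q})$ is the quotient set of $\pi_q(V_{2p+2,p+1})$ by the equivalence generated by
$b\sim b+\mu_*([\iota_{p+1},\iota_{p+1}]\circ\epsilon_*b)$.

(d) If $m=p+q+3$, $p<q$ and $p\equiv4,5\pmod 8$, then $\Psi:G\to E^m(T^{p,q})$ is a bijection.
\end{Corollary}

For $(p,q)=(1,3)$ the relation in (c) is $(a,b)\sim(a,b+2a)$ on $\pi_3(V_{4,2})=\Z^2$.
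This recovers \cite[Theorem 1.1]{CS16}, which was obtained by modified surgery.

\subsection{Known calculations, proofs of corollaries, remarks}

We use the following results of Haefliger \cite{Ha66A,Ha66C}, in the form given in \cite[\S1.4]{Sk15}.

{\bf (D)} The map $\tau$ is an isomorphism for $2m\ge3q+4$.

{\bf (L)} $K=0$ for $2m\ge3q+p+4$.

{\bf (L')} $K\cong\pi_{p+2q+2-m}(V_{s+m-q-1,s})$ for $3m\ge2p+4q+6$ and large $s$.

{\bf (S)} The group $E^m(S^{p+q})$ is finite unless $4\,|\,p+q+1$.

\begin{proof}[Proof of Corollary \ref{c:group}]
Apply Theorem \ref{t:main}, (D), (L) and (L').
In (b) the two assumed inequalities add up to $3m\ge2p+4q+7$, so (L') applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:low}]
If $m=2p+q+2$, then $l=p+1$.
So $\pi_p(V)=0$, and $\pi_{p+1}(V)$ is $\Z$ for $p$ odd and $\Z_2$ for $p$ even.
Hence (a) follows from Theorem \ref{t:orb}.
Part (b) is proved in \S\ref{s:calc}.
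It implies (c), because the kernel of $\pi_{l-1}(SO_l)\to\pi_{l-1}(SO)$ is generated by the class of $TS^l$, which $J$ takes to $\pm[\iota_l,\iota_l]$.
In (d) we have $l=2$, so $\pi_j(V)=\pi_j(SO)=0$ for $j=p,p+1$.
\end{proof}

\begin{Remark}[what is not computed]
For $m\le2p+q+1$ the group $\pi_p(V)$ can be non-zero.
We describe each other fibre of $w$ as an orbit set (Closure Lemma \ref{l:clo}), and obtain enough information on it for Theorem \ref{t:fin}.
We do not compute these fibres.
Also, the action in Theorem \ref{t:orb} is given geometrically.
We express it by homotopy operations only modulo knots and in the range of Corollary \ref{c:low}.b.
\end{Remark}

\begin{Remark}[relation to earlier methods]
The group structure and standardization come from \cite{Sk06,Sk15}, and webs from \cite{CRS}.
The Splitting Lemma \ref{l:split} is a split variant of the exact sequence \cite[Theorem 1.6]{Sk11}.
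Selecting normal fields by their classes in the complement is a classical idea, see \cite{Ha66A,CS11}.
In \S\ref{s:fin} we pass from embeddings to diffeomorphisms, as in \cite[\S3]{CFS}, and use rational surgery theory, as in \cite{BM}.
\end{Remark}

\section{Proofs}

\subsection{Long tori and markings}\label{s:long}

Write points of $\R^m=\R^{p+1}\times\R^l\times\R^q$ as $(x,z,y)$, and put $\R^n=\R^{p+1}\times\R^l$.
Let $D^k_R$ be the disc of radius $R$, and $e:=(1,0,\dots,0)\in S^p\subset\R^{p+1}$.

\smallskip
{\bf Definition of $\cL$, $A$ and closure.}
A {\it long torus} is an embedding $S^p\times\R^q\to\R^m$ equal to the inclusion outside a compact set.
A {\it long strip} is such an embedding of $D^{p+1}\times\R^q$.
All isotopies and families of long objects have compact support.
Let $\cL$ and $A$ be the sets of isotopy classes of long tori and of long strips.
To add two classes, translate their non-standard parts into the half-spaces $y_q<0$ and $y_q>0$ and juxtapose them.
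Since $q\ge2$, we obtain commutative monoids.

Let $S^{l+q}=\R^{l+q}\cup\infty\supset S^q=\R^q\cup\infty$.
Identify $\R^{p+1}\times S^{l+q}$ with the complement of a great $p$-sphere in $S^m$, so that $i$ becomes the inclusion.
The {\it closure} of a long torus or strip is its extension by the inclusion of $S^p\times\infty$ or of $D^{p+1}\times\infty$.

After contracting the factor $\R^{l+q}$, closures become the standardized embeddings of \cite[\S2.1]{Sk15}, and juxtaposition becomes the sum defined there.
So the Standardization and Group Structure Lemmas \cite[Lemmas 2.1 and 2.2]{Sk15} say the following.

\smallskip
{\bf (St)} Closure is an isomorphism $A\to E^m(D^{p+1}\times S^q)$.
For $m\ge2p+q+3$ it is an isomorphism $\cL\to E^m(T^{p,q})$.

\smallskip
By \cite[Lemma 3.1]{Sk11}, $E_0$ is the set of isotopy classes of embeddings of $S^{p+q}$ into $S^m-S^q\cong S^{n-1}\times\R^{q+1}$.
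We may equally use embeddings into
$$M:=(\R^n-D^n_2)\times\R^q,$$
which is the product of $S^{n-1}$ with an open cell in the second factor.

\smallskip
{\bf Definition of $\cM$, $r$, $\sigma$ and $\rho$.}
The {\it spine} of a long torus $f$ is $f|_{e\times\R^q}$.
A {\it marking} of $f$ is a vector field $v$ along the spine which is nowhere tangent to $f$ and equals the constant vector $e$ outside a compact set.
Let $\cM$ be the commutative monoid of isotopy classes of marked long tori.
There are three homomorphisms.

$\bullet$ $r:A\to\cM$ restricts a strip to its boundary and marks it by the outward radial vector.

$\bullet$ $\sigma:E_0\to\cM$ takes $g:S^{p+q}\to M$ to the connected sum of the standard marked torus and $g$, along an arc starting at $(-e,0,0)$.
Any two such arcs are isotopic because the codimension is at least three.
Additivity follows by sliding the end of one tube along the other, as in \cite[Lemmas 3.2 and 3.3]{Sk11}.

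$\bullet$ $\rho:\cM\to A$ takes $(f,v)$ to the spine framed by $v$ and by the $p$ derivatives of $f$ along $S^p$.
Here we identify long strips with $(p+1)$-framed long knots by the tubular neighbourhood theorem.

Clearly $\rho r=\mathrm{id}$ and $\rho\sigma=0$.
We also write $r$ and $\sigma$ for the compositions with the forgetful map $\cM\to\cL$.
The map $\Psi$ is the composition of $r\oplus\sigma:A\oplus\ker\lambda\to\cL$ and closure.

\smallskip
{\bf Definition of $C_f$ and $\theta$.}
Let $S^n=\R^n\cup\infty$ and $C_f:=S^n\times\R^q-\im f$.

{\it A meridian $S^l\to C_f$ is a homotopy equivalence.}
Indeed, $C_f$ is simply connected by general position.
By the Thom isomorphism $H_j(S^n\times\R^q,C_f)\cong H_{j-l-1}(S^p)$.
Looking at a slice $S^n\times y$ with $|y|$ large, we see that the class $[S^n]$ goes to $[S^p]$.
So $\widetilde H_*(C_f)$ is the infinite cyclic group generated by a meridian.
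The same argument shows that the complement of a long strip in $S^n\times\R^q$ is contractible, and its complement in $\R^m$ is homotopy equivalent to $S^{n-1}$.

We identify $\pi_q(C_f)$ with $\pi_q(S^l)$ using the meridian at a distant point of the spine.

Take $R$ so large that the non-standard part of $(f,v)$ lies in the interior of $D^n_R\times D^q_R$, and take a small $\varepsilon>0$.
The discs
$$D_v:=\{f(e,y)+\varepsilon v(y)\ :\ |y|\le R\},\qquad
D_\infty:=([1+\varepsilon,R]e\times\partial D^q_R)\cup(Re\times D^q_R)$$
miss $\im f$ and have the same boundary.
They form a $q$-sphere $\gamma=\gamma(f,v)$.
Let $\theta(f,v)\in\pi_q(S^l)$ be its class in $C_f$.
This defines a map $\theta:\cM\to\pi_q(S^l)$.

\subsection{Proof of Theorem \ref{t:main} using Lemmas \ref{l:field}--\ref{l:link}}\label{s:main}

The following lemmas hold for all $p\ge0$ and $m\ge p+q+3$.

\begin{Lemma}[Normal Field Lemma; proved in \S\ref{s:field}]\label{l:field}
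The map $\theta$ is a homomorphism, and $\theta r=0$.
The forgetful map $\ker\theta\to\cL$ is a bijection.
\end{Lemma}

\begin{Lemma}[Splitting Lemma; proved in \S\ref{s:split}]\label{l:split}
The map $r\oplus\sigma:A\oplus E_0\to\cM$ is an isomorphism.
\end{Lemma}

\begin{Lemma}[Linking Lemma; proved in \S\ref{s:link}]\label{l:link}
We have $\ker(\theta\sigma)=\ker\lambda$.
\end{Lemma}

By these lemmas $r\oplus\sigma$ maps $A\oplus\ker\lambda$ isomorphically onto $\ker\theta\cong\cL$.
We obtain the following result, which together with (St) proves Theorem \ref{t:main}.

\begin{Theorem}\label{t:long}
For $m\ge p+q+3$ the monoid $\cL$ is a group, and $r\oplus\sigma:G\to\cL$ is an isomorphism.
The projection $\cL\to A$ takes $[f]$ to $\rho(f,v)$, where $v$ is a marking such that $\theta(f,v)=0$.
\end{Theorem}

\subsection{Proof of the Normal Field Lemma \ref{l:field}}\label{s:field}

Let $(f,v)$ be the juxtaposition of $(f_-,v_-)$ and $(f_+,v_+)$.
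The disc $[1+\varepsilon,R]e\times D^{q-1}_R$ in the hyperplane $y_q=0$ misses $\im f$.
It splits $\gamma(f,v)$ into spheres homotopic to $\gamma(f_\pm,v_\pm)$.
These lie in the sets
$$C_f\cap\{\pm y_q\ge0\}=C_{f_\pm}\cap\{\pm y_q\ge0\},$$
which are deformation retracts of $C_{f_\pm}$ and contain meridians.
Hence $\theta$ is additive.

If $(f,v)$ is the boundary of a long strip, then $\gamma$ lies in the complement of the strip in $S^n\times\R^q$.
This complement is contractible, so $\theta r=0$.

Now take any long torus $f$ and a large $R$.
Its normal sphere bundle over $e\times D^q_R$ is trivial, which gives an embedding $D^q_R\times S^l\subset C_f$.
This embedding is a homotopy equivalence.
So the projection onto $S^l$ extends to a map $k:C_f\to S^l$.

Up to homotopy, markings of $f$ that are standard outside $D^q_R$ are maps $D^q_R\to S^l$ with prescribed boundary values.
The restriction $k|_{D_\infty}$ is one such map, and $\theta(f,v)$ is the difference class of $v$ and $k|_{D_\infty}$.
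Therefore $\theta$ is a bijection between homotopy classes of markings of $f$ and $\pi_q(S^l)$.

A marking can be carried along any isotopy of $f$, and $\theta$ does not change in the process.
So each element of $\cL$ has exactly one preimage in $\ker\theta$.
\qed

\subsection{Proof of the Splitting Lemma \ref{l:split}}\label{s:split}

We need a standard observation.

\begin{Lemma}\label{l:disc}
Let $Q$ be a compact simply connected $m$-manifold and $k\le m-3$.
Let $\Delta\subset Q$ be a proper $k$-disc obtained by pushing inside a disc $\Delta'\subset\partial Q$.
Then $g\mapsto\Delta\#g$ is a bijection from isotopy classes of embeddings $S^k\to\Int Q$ to isotopy classes, relative to the boundary, of proper embeddings $D^k\to Q$ agreeing with $\Delta$ on the boundary.
(Here $g$ is first pushed off a collar containing $\Delta$.)
\end{Lemma}

\begin{proof}
For a proper disc $d$ let $\widehat d$ be the sphere $d\cup\Delta'$, smoothed and pushed inside $Q$.
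Then $\widehat{\Delta\#g}$ is the connected sum of $g$ and a trivial sphere, so it is isotopic to $g$.

Conversely, in the part $\Delta'\times[0,3]$ of a collar we may assume that $\Delta$ is $\partial\Delta'\times[0,1]\cup\Delta'\times1$ and that $\widehat d$ is $\Delta'\times2\cup\partial\Delta'\times[2,3]$, with standard parametrizations.
Join them by the tube $\partial D\times[1,2]$, where $D\subset\Delta'$ is a smaller disc.
Expanding $D$ to $\Delta'$ straightens this part to $\partial\Delta'\times[0,3]$.
So $\Delta\#\widehat d$ is isotopic to $d$.
\end{proof}

Let $W\subset\R^n$ be a small round ball centred at $e$, and $U:=W\cap S^p$.
By the isotopy extension theorem, the map $(f,v)\mapsto(f|_{U\times\R^q},v)$ is a Serre fibration on the space of marked long tori.
Denote its base by $\mathcal B$ and its fibre over the standard point by $\mathcal D$.

Taking derivatives along $e\times\R^q$ maps both $\mathcal B$ and the space of long strips by weak equivalences to the space of $(p+1)$-framed long knots.
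So restricting strips to their boundaries gives a section of the fibration up to weak equivalence.
In particular, the fibration is surjective on $\pi_1$.
Hence the map $\pi_0\mathcal D\to\cM$ has image $\ker\rho$, and the preimage of zero is the base point.

Next we identify $\pi_0\mathcal D$.
Take a compact family in $\mathcal D$.
By uniqueness of collars we can make it standard near $U\times\R^q$.
The rest of each torus then misses a thin neighbourhood of $U\times\R^q$.
We expand this neighbourhood to $W\times\R^q$ by an isotopy fixed on the standard torus.
Put
$$Q_R:=(D^n_R-\Int W)\times D^q_R,\qquad\Delta_R:=(S^p-\Int U)\times D^q_R.$$
We see that $\pi_0\mathcal D$ is the direct limit over $R$ of the sets of isotopy classes of proper discs in $Q_R$ with the same boundary as $\Delta_R$.

The manifold $Q_R\simeq S^{n-1}$ is simply connected.
The disc $\Delta_R$ is parallel to the boundary across the disc $(D^{p+1}-\Int W)\times D^q_R$.
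By Lemma \ref{l:disc}, connected sum identifies $\pi_0\mathcal D$ with the set of isotopy classes of embeddings $S^{p+q}\to(\R^n-W)\times\R^q$, i.e.\ with $E_0$.
The resulting map $E_0\to\cM$ is $\sigma$.
Thus $\sigma$ has trivial kernel, and $\im\sigma=\ker\rho$.

If $r\beta+\sigma g=0$, then applying $\rho$ gives $\beta=0$, and so $g=0$.
Since $A\oplus E_0$ is a group, $r\oplus\sigma$ is injective.
For $u\in\cM$ we have $u+r(-\rho u)\in\ker\rho=\im\sigma$.
Adding $r\rho u$, we see that $r\oplus\sigma$ is surjective.
\qed

\subsection{Proof of the Linking Lemma \ref{l:link}}\label{s:link}

Take $g:S^{p+q}\to M$, and let $(f,v)$ represent $\sigma[g]$.
We find a ball in which both $\theta(f,v)$ and $\lambda[g]$ can be computed.
For large $R$ put
$$D:=[2,R]\times D^q_R,\qquad Q:=(D^n_R-\Int D^n_2)\times D^q_R=S^{n-1}\times D.$$
Then $\im g\subset\Int Q$.
Choose the connecting arc so that it misses $[1,\infty)e\times\R^q$ and crosses $\partial Q$ once, at a point of $\partial D^n_2\times D^q_R$.
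Sliding along the rays $[1+\varepsilon,\infty)e\times y$ shows that $\gamma(f,v)$ is homotopic in $C_f$ to $\gamma':=e\times\partial D\subset\partial Q$.

The set
$$B:=(S^n-\Int D^n_2)\times D^q_R=Q\cup\big((S^n-\Int D^n_R)\times D^q_R\big)$$
is a ball in $S^n\times\R^q$.
It meets $\im f$ in a proper $(p+q)$-disc $d$, formed by the punctured sphere $g$ and a part of the tube.

On the other hand, $S^m=Q\cup(D^n\times\partial D)$, where $D^n\times\partial D$ is a tubular neighbourhood of the first component $S^q=0\times\partial D$ of the link.
So $B$ also embeds into $S^m$: take the identity on $Q$, and send the second piece to $D^n\times(\{R\}\times D^q_R)$.
Push a finger of $g$ along the connecting arc until it just leaves $Q$.
We obtain a sphere $g'$, isotopic to $g$ in $S^m-S^q$, such that $\im g'\cap B=d$.
The spheres $\gamma'$ and $S^q$ are homotopic in $S^m-\im g'$ through the spheres $te\times\partial D\subset D^n\times\partial D$.

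By Alexander duality and simple connectivity, a meridian of $d$ is a homotopy equivalence to each of the spaces $B-d$, $C_f$ and $S^m-\im g'$.
So the inclusions
$$C_f\ \supset\ B-d\ \subset\ S^m-\im g'$$
are homotopy equivalences.
The sphere $\gamma'\subset B-d$ represents $\theta(f,v)$ on the left and $\lambda[g]$ on the right.
Hence one of these classes vanishes if and only if the other does.
\qed

\subsection{Proof of Theorem \ref{t:orb}}\label{s:orb}

From now on $1\le p\le q$, so $m\ge2p+3$.
A {\it web} of $f:T^{p,q}\to S^m$ is an embedding $\delta:D^{p+1}\to S^m$ with the following properties: $\delta(x)=f(x,\infty)$ for $x\in S^p$; the interior of $\delta$ misses $\im f$; the radial derivative of $\delta$ along $S^p$ is nowhere tangent to $f$.

\begin{Lemma}[Web Lemma]\label{l:web}
Each $f$ has a web, which is unique up to isotopy through webs of $f$.
\end{Lemma}

\begin{proof}
Let $C$ be the exterior of $f$.
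Up to isotopy, a web is a section $s$ of the normal sphere bundle $\partial C\to T^{p,q}$ over $S^p\times\infty$, together with a proper embedding $u:D^{p+1}\to C$ extending $s$.

First allow $u$ to be any map.
The space $C$ is simply connected.
By Alexander duality its reduced homology lies in degrees $l$, $l+p$ and $l+q$, and $H_l(C)$ is generated by a meridian.
So the homotopy fibre $F$ of the meridian $S^l\to C$ is $(l+p-2)$-connected, and in particular $p$-connected.

The space of pairs $(s,u)$ maps to the connected space $\Map(D^{p+1},C)\simeq C$.
The homotopy fibre of this map is the space of sections of a fibration over $S^p$ with fibre $F$.
Hence the space of pairs is non-empty and connected.

Since $m\ge2p+3$, a generic $u$ is an embedding.
If $m\ge2p+4$, a generic homotopy is an isotopy.
If $m=2p+3$, first make the boundaries agree by isotopy extension.
Then use the classical theorem that for $k\ge2$ proper $k$-discs in a simply connected $(2k+1)$-manifold that are homotopic relative to the boundary are isotopic \cite{Ha61,Hu70}.
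\end{proof}

{\bf Definition of $w$.}
The normal bundle of a web has an oriented trivialization, unique up to homotopy.
The derivative of $f$ along $S^q$ at the points of $S^p\times\infty$ gives a $q$-frame in this bundle.
After orthonormalization we obtain a map $S^p\to V$, called the {\it frame} of the web.
Let $w[f]\in\pi_p(V)$ be its class.
It is well defined by the Web Lemma \ref{l:web}, since $V$ is simply connected.

\smallskip
{\bf Definition of $\cL_\omega$, $H_a$ and $\Gamma_\omega$.}
Regard points of $V$ as linear isometric embeddings $\R^q\to\R^{l+q}$.
For $\omega:S^p\to V$ put $i_\omega(x,y):=(x,\omega(x)y)$.
Let $\cL_\omega$ be the set of isotopy classes of embeddings $S^p\times\R^q\to\R^m$ equal to $i_\omega$ outside a compact set.
The closure of such an embedding has the web $\delta_0:=D^{p+1}\times\infty$, whose frame is $\omega$.
Hence $w$ is surjective.

For a smooth map $a:\R^{p+1}\to SO_{l+q}$, constant along rays near infinity, put
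$$H_a(x,\zeta):=(x,a(x)\zeta),\qquad\zeta\in\R^{l+q}.$$
This extends to a diffeomorphism of $S^m$ which fixes $\delta_0$ and is isotopic to the identity.
Composition with $H_a$ is a bijection $\cL_\omega\to\cL_{a\omega}$.
So by the covering homotopy property, homotopic maps $\omega$ give sets $\cL_\omega$ of the same cardinality.
The group $\Gamma_\omega$ of all $a$ such that $a\omega=\omega$ on $S^p$ acts on $\cL_\omega$.

\begin{Lemma}[Closure Lemma]\label{l:clo}
Closure induces a bijection $\cL_\omega/\Gamma_\omega\to w^{-1}[\omega]$.
\end{Lemma}

\begin{proof}
Let $\mathcal T_\omega$ be the space of embeddings $T^{p,q}\to S^m$ for which $\delta_0$ is a web with frame $\omega$.

{\it Closure gives a bijection $\cL_\omega\to\pi_0\mathcal T_\omega$.}
By uniqueness of tubular neighbourhoods, a compact family in $\mathcal T_\omega$ can be deformed to agree with $i_\omega$ near $S^p\times\infty$.
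Its members then meet a slightly larger disc $D^{p+1}_{1+\varepsilon}\times\infty$ only along $S^p\times\infty$.
The rest of the closed disc $S^m-\R^m$ is a collar.
We push the family off this collar by an ambient isotopy fixed near $\delta_0$.
Now all members are closures.
Both deformations can be chosen so that closures remain closures, which proves the claim.

{\it Surjectivity.}
Let $w[f]=[\omega]$.
By an ambient isotopy make a web of $f$ equal to $\delta_0$.
Its frame $\omega'$ is homotopic to $\omega$, so $a\omega'=\omega$ for some $a$.
Then $H_af\in\mathcal T_\omega$ is isotopic to $f$.

{\it Injectivity.}
Let $f_t$ be an isotopy between $f_0,f_1\in\mathcal T_\omega$.
Carry the web $\delta_0$ along it.
By the Web Lemma \ref{l:web} we may assume that the web returns to $\delta_0$ at the end.
We obtain a loop in the space of embeddings $D^{p+1}\to S^m$.
This space is homotopy equivalent to $V_{m+1,p+2}$, so it is simply connected.
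By isotopy extension we can therefore change $f_t$, relative to its ends, so that $\delta_0$ is a web of every $f_t$.

The frames $\omega_t$ form a loop based at $\omega$.
By the covering homotopy property there is a path $a_t$ such that $a_0=1$ and $a_t\omega_t=\omega$ on $S^p$.
Then $a_1\in\Gamma_\omega$, and $H_{a_t}f_t$ is a path in $\mathcal T_\omega$ from $f_0$ to $H_{a_1}f_1$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:orb}]
Take for $\omega$ the constant map to the base point.
Then $\cL_\omega=\cL\cong G$ by Theorem \ref{t:long}.
The group $\Gamma_\omega$ consists of the maps $a$ with $a(S^p)\subset SO_l$.
Since $SO_l$ is connected, $\pi_{p+1}(V)=\pi_{p+1}(SO_{l+q},SO_l)$ surjects onto $\pi_0\Gamma_\omega$.
This defines the action, and the Closure Lemma \ref{l:clo} gives the required bijection.

If $m\ge2p+4$, then $l+q-1>p+1$.
So $a$ can be chosen with values in the subgroup $SO_{l+q-1}$ fixing the $y_q$-axis.
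Then $H_a$ commutes with translations along this axis and preserves the coordinate $y_q$.
Hence it respects juxtaposition.
\end{proof}

\subsection{Proof of Corollary \ref{c:low}.b}\label{s:calc}

By (D), (L) and Theorem \ref{t:long}, the projection $\pi:\cL\to A\cong\pi_q(V_{n,p+1})$ is the quotient by local knots.
The action commutes with tying local knots, and $w$ is not changed by them.
So it suffices to compute $\pi[H_af]$, where $(f,v)$ is the boundary of the strip $\tau b$.

Choose $a$ so that $a(x)\in SO_l$ for $|x|\ge1/2$ and $a=1$ near $e$.
Then $H_a$ carries $(f,v)$ to a marked long torus $(f',v')$, and carries $\gamma(f,v)$ to $\gamma(f',v')$.
Contracting $\R^{p+1}$ to $e$ deforms $a$ to the constant map through maps equal to $1$ near $e$.
Hence $\rho(f',v')=\rho(f,v)=\tau b$.

The standard torus with a marking $c\in\pi_q(S^l)$ has $\theta=c$ and $\rho=\tau\mu_*c$.
Add it to $(f',v')$, for $c=-\theta(f',v')$.
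By Theorem \ref{t:long} we obtain
$$\pi[f']=b-\mu_*\theta(f',v').$$

The sphere $\gamma(f,v)$ lies in the complement of the strip in $\R^m$.
This complement is homotopy equivalent to $S:=\partial D^n_2\times y_0$, where $y_0=(0,\dots,0,t)$ and $t$ is large.
The class of $\gamma(f,v)$ there is $\epsilon_*b$.
Therefore $\theta(f',v')=\phi_a\circ\epsilon_*b$, where $\phi_a\in\pi_{n-1}(S^l)$ is the class of $H_a|_S$ in $C_{f'}$.

If $m=2p+3$, then $q=p<n-1$, so $\epsilon_*b=0$ and we are done.
Otherwise take $a$ with values in $SO_{l+q-1}$.
Then $H_aS$ lies in the half-space $y_q\ge t$, where $f'$ is standard.
There a homotopy inverse of the meridian is the normalization of
$$(x,z,y)\mapsto(|x|^2+|z|^2-1,\ z)\in\R\times\R^l.$$
Compose it with $H_a|_S$.
A preimage of $(1,0)$ must have $|x|>1$, so $a(x)\in SO_l$, and hence $z=0$ and $|x|=2$.
Thus the preimage is a standard $p$-sphere, whose framing is the standard one twisted by $a|_{S^p}$.
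So $\phi_a=J[a|_{S^p}]$, up to reflections of the source and the target.
These reflections preserve $\Lambda$, because conjugation of $SO_l$ by a reflection preserves the kernel of stabilization.
Hence $\phi_a$ runs through $\Lambda$.

Finally, $q\le2n-4$, so $\epsilon_*b$ is a suspension.
Therefore $-(\phi\circ\epsilon_*b)=(-\phi)\circ\epsilon_*b$, and the orbit of $b$ is $b+\mu_*(\Lambda\circ\epsilon_*b)$.
\qed

\subsection{Proof of Theorem \ref{t:fin}}\label{s:fin}

Suppose that $E^m(T^{p,q})$ is finite.
By Theorem \ref{t:orb}, $\pi_p(V)$ is finite and the action on $G$ has finitely many orbits.
If $m\ge2p+4$, the action is by automorphisms, so it preserves divisibility in the free abelian group $G/\mathrm{torsion}$.
Hence $G$ is finite.
If $m=2p+3$, then $q=p$.
In this case $G$ is finite by (L), (S) and because $A\cong\pi_p(V_{p+3,p+1})\cong\pi_p(V)$ by (D).

The converse follows from Theorem \ref{t:long}, the Closure Lemma \ref{l:clo} and the next lemma.

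\begin{Lemma}[Untwisting Lemma]
If $[\omega]\in\pi_p(V)$ has finite order and $\cL$ is finite, then $\cL_\omega$ is finite.
\end{Lemma}

\begin{proof}
We may assume that $[\omega]\ne0$.
Then $l\le p$.
Since $\pi_2(V_{4,2})=\Z$, we have $q\ge3$, and so $m\ge8$.

We may also assume that the last two vectors of $\omega$ are constant, i.e.\ that $\omega$ takes values in $V_{l+q-2,q-2}$.
Indeed, the obstruction lies in $\pi_p(V_{l+q,2})$, which vanishes unless $l=2$ and $p=q$.
In that case $\pi_p(V)=\pi_p(SO)$.
By Bott periodicity a torsion element of this group has the form $\beta\circ\eta$ with $\beta\in\pi_{p-1}(SO)$, so it comes from $SO_p$.

Put
$$B:=D^{p+1}_2\times D^{l+q-2},\qquad P:=i_\omega(S^p\times D^{q-2})\subset B.$$
Let $\nu$ be the normal bundle of $P$, let $N$ be a closed tubular neighbourhood of $P$, and let $X$ be the closure of $B-N$.
The $(m-2)$-manifold $X$ is parallelizable and simply connected.
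Its Betti numbers do not depend on $\omega$.

Below, a tilde denotes the block version of a space of embeddings or diffeomorphisms \cite{BLR}.
The subscript $\partial$ means that maps are fixed on the boundary (for $N$, on $N\cap\partial B$).
A homomorphism is a {\it rational isomorphism} if its kernel is finite and its image has finite index.

\smallskip
{\it Step 1: passing to codimension zero.}
In codimension at least three concordance implies isotopy \cite{Hu70}.
So $\cL_\omega$ can be identified with the abelian group $\pi_2\bEmb_\partial(P,B)$.
Put $F:=\pi_2\bEmb_\partial(N,B)$, and let $\cG$ be the group of automorphisms of $\nu$ that are the identity over $\partial P$.
The tubular neighbourhood theorem gives an exact sequence
$$\pi_2\cG\to F\to\cL_\omega\to\pi_1\cG=\pi_2(\Map_\partial(P,BSO_{l+1}),\nu).$$

The last map compares normal bundles, and its image is finite.
Indeed, the Pontryagin and Euler classes make $BSO_{l+1}$ rationally a product of Eilenberg--MacLane spaces.
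So an element of the last group is determined modulo torsion by the differences of these classes in
$H^*(S^p\times D^q,\partial;\Q)\subset H^*(T^{p,q};\Q)$.
These differences vanish, because the normal bundle of any closed torus in $S^m$ is stably trivial and has zero Euler class.

\smallskip
{\it Step 2: computing $F$ rationally.}
There is a fibration
$$\bDiff_\partial X\to\bDiff_\partial B\to\bEmb_\partial(N,B).$$
The homotopy groups of $\bDiff_\partial B$ are groups of homotopy spheres, so they are finite \cite{KM}.
Thus $F\to\pi_1\bDiff_\partial X$ is a rational isomorphism.
Let
$$h:F\to\pi_1\Map_\partial(X,X),\qquad d:F\to\pi_2\Map_\partial(P,SO)$$
be the induced homomorphism and the stabilized derivative.
We claim that $h\oplus d$ is a rational isomorphism.

For $j=1,2$ let $\mathcal S_j$ be the smooth structure set of $X\times D^j$ relative to the boundary.
We have the standard exact sequence (see \cite{BLR,BM})
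$$\pi_2\Map_\partial(X,X)\to\mathcal S_2\to\pi_1\bDiff_\partial X\to\pi_1\Map_\partial(X,X)\to\mathcal S_1.$$
Consider the relative Pontryagin classes
$$\mathcal S_j\to\bigoplus_kH^{4k}(X\times D^j,\partial;\Q).$$
By the simply connected surgery exact sequence \cite{Wa70} this map is finite-to-one, since $G/O\to BO$ is a rational equivalence and the $L$-group acts through the finite group $bP$.
By the signature theorem it identifies $\mathcal S_2\otimes\Q$ with the sum of the terms with $4k<m$.

A self-equivalence of $X\times D^j$ that is the identity on the boundary has zero relative Pontryagin classes, because $X$ is parallelizable.
So the first and the last maps of the exact sequence have finite images.
Hence $h$ is rationally surjective, and $\ker h\otimes\Q\cong\mathcal S_2\otimes\Q$.

The structure corresponding to an embedding $u\in\ker h$ is the exterior of $u$.
This exterior is framed by $\R^m$, and on its boundary this framing differs from the standard one by the derivative of $u$.
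So its relative Pontryagin classes are, up to sign, the images of the characteristic classes of $d(u)$ under the coboundary
$$H^{4k-1}(P\times D^2,\partial;\Q)\to H^{4k}(X\times D^2,\partial;\Q).$$
Since $B\times D^2$ is an $m$-ball, this coboundary is an isomorphism for $4k<m$.
For $4k\ge m$ its domain is zero.
Thus $d$ is a rational isomorphism on $\ker h$, which proves the claim.

\smallskip
By Steps 1 and 2, $\cL_\omega$ is finitely generated, and its rank is that of the cokernel of the composition
$$\chi_\omega:\pi_2\cG\to F\to\pi_1\Map_\partial(X,X)\oplus\pi_2\Map_\partial(P,SO).$$
This map has a purely homotopical description.
Its first component lets $\cG$ act on $\partial X$ and then applies, up to sign, the boundary map $\pi_2\Map(\partial X,X)\to\pi_1\Map_\partial(X,X)$.
Its second component is the stable class of a bundle automorphism.

\smallskip
{\it Step 3: comparison with the untwisted case.}
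Take $\varphi:S^p\to S^p$ of non-zero degree such that $\omega':=\omega\varphi$ is null-homotopic in $V$.
Steps 1 and 2 apply to $\omega'$ as well; we denote the corresponding objects by primes.
Define
$$\Phi:B\to B\quad\text{by}\quad\Phi(tx,\zeta):=(t\varphi(x),\zeta),\qquad x\in S^p,\ t\in[0,2].$$
Choose $N$ and $N'$ by the same fibrewise formula.
Then $\Phi^{-1}(N)=N'$, and $\Phi:N'\to N$ is a bundle map covering $\varphi\times\mathrm{id}:P'\to P$.

The restriction $\Phi:(X',\partial X')\to(X,\partial X)$ has non-zero degree.
So it is injective on absolute and on relative rational cohomology.
Since the Betti numbers agree, it is bijective on both.
By obstruction theory (cf.\ \cite{HMR}), composition with $\Phi$ gives rational isomorphisms
$$\pi_1\Map_\partial(X,X)\to\pi_1(\Map_\partial(X',X),\Phi)\leftarrow\pi_1\Map_\partial(X',X').$$
For the same reason, pullback along $\varphi\times\mathrm{id}$ gives rational isomorphisms
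$$\pi_2\cG\to\pi_2\cG',\qquad\pi_2\Map_\partial(P,SO)\to\pi_2\Map_\partial(P',SO).$$

If $g'\in\cG'$ is the pullback of $g\in\cG$, then $g\Phi=\Phi g'$ on $\partial X'$.
Also, the stable class of an automorphism is natural under pullback.
So these rational isomorphisms carry $\chi_\omega$ to $\chi_{\omega'}$.
Therefore $\cL_\omega$ and $\cL_{\omega'}$ have the same rank.
Since $\omega'$ is null-homotopic, $\cL_{\omega'}$ is in bijection with the finite set $\cL$.
Hence $\cL_\omega$ is finite.
\end{proof}

\end{document}
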